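# The $K$-Branching Random Walk with Noisy Selection: A Short Proof of the Large Population Limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Desmarais, Schertzer and Talyigás proved that, on a logarithmic scale, the noisy $K$-branching random walk follows a deterministic free boundary problem. We give a short, self-contained proof of this theorem under the same hypotheses. Each child is recorded as a point of $\mathbb R^3$. The number of children in a box is then binomial given the parents, and selection keeps the points of a half-space, so the inequalities of Markov and Chebyshev suffice. For exponential tails, we also reduce the limiting dynamics to a scalar recursion. This recovers the phase transition of the traveling wave and improves its local stability to global stability.

## 1 Introduction

In the particle systems of Brunet and Derrida [1], a population on the real line reproduces and is then cut back to its rightmost members. Position stands for fitness, and the cloud of particles moves as a wave. Noisy versions, in which fitness only improves the odds of survival, were studied by Cortines and Mallein [3] and by Schertzer and Wences [8].

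Desmarais, Schertzer and Talyigás [5] considered Gibbs selection with high fertility. Their main theorem identifies the large population limit of this model. Our purpose is to give it a simpler proof, which is contained in Section 2. Sections 3 and 4 treat their two theorems on the limiting dynamics. No result of [5] is assumed.

### 1.1 The model

Fix $\beta>0$, $\gamma\in(0,1)$, a real random variable $X$ and a scale $c_N\to\infty$. The population has $K=\lfloor N^\gamma\rfloor$ particles, and each generation consists of two substeps.

**Reproduction.** Every particle is replaced by $m=N/K$ children, displaced from it by independent copies of $X$.

**Random selection.** We draw $K$ children without replacement, a child at $xc_N$ having weight $N^{\beta x}$.

Rounding plays no role: we only use that $K$ and $m$ are integers with $\log_NK\to\gamma$ and $\log_Nm\to1-\gamma$. If $Z^t_{N,1},\dots,Z^t_{N,K}$ are the particles at time $t$, we set
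$$M^t_N=\sum_{i=1}^K\delta_{Z^t_{N,i}/c_N}.$$

### 1.2 Large population limit

**Tail assumption.** For some $\rho>0$ and $c_-\in(0,\infty]$, let $h(x)=-x^\rho$ for $x\ge0$ and $h(x)=-c_-|x|^\rho$ for $x<0$. We assume that
$$\log_N\mathbb P(X>xc_N)\to h(x)\quad(x\ge0),\qquad \log_N\mathbb P(X\le xc_N)\to h(x)\quad(x<0).\tag{1.1}$$
In [5], $c_N$ is the upper $1/N$-quantile of $X$. Only (1.1) matters here.

**Log-profiles.** Local population sizes are measured by their exponents in $N$.

**Definition 1.1.** The class $\mathcal D$ consists of the functions $g:\mathbb R\to[0,\infty)\cup\{-\infty\}$ with one-sided limits everywhere and with nonempty bounded support $\{g\ge0\}$. The infimum $L(g)$ and supremum $U(g)$ of the support are the *edges* of $g$. The concave members of $\mathcal D$ form the class $\mathcal C$.

A function in $\mathcal C$ is discontinuous exactly at its edges.

**Definition 1.2.** Random point measures $(\mu_N)$ have *limiting log-profile* $g\in\mathcal D$ if
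$$\log_N\mu_N((a,b])\xrightarrow{\ \mathbb P\ }\sup_{(a,b]}g$$
whenever $-\infty\le a<b\le\infty$ and neither $a$ nor $b$ is a discontinuity of $g$.

The definition in [5] displays only finite endpoints, but infinite ones are used there from Lemma 2.1 on, and they are needed. Indeed, take $\gamma<1/2$, with $K-1$ particles at $0$ and one at $c_N\log N$. Bounded intervals do not detect the last particle, yet its children fill the next generation.

Let $\pi(y)=y$ for $y\ge0$ and $\pi(y)=-\infty$ otherwise, and define
$$r(g)(x)=\pi\Big(1-\gamma+\sup_z\big(g(z)+h(x-z)\big)\Big),\qquad s_\sigma(g)(x)=\pi\big(g(x)-\beta(\sigma-x)_+\big).$$

**Theorem 1.3** ([5, Theorem 1.3]). *Suppose that $\rho\ge1$ and that $(M^0_N)$ has limiting log-profile $g^0\in\mathcal C$. Then for every $t$, $(M^t_N)$ has a limiting log-profile $g^t\in\mathcal C$, and*
$$g^{t+1}=s_{\sigma^t}(r(g^t)),\qquad \sigma^t=\inf\{\sigma:\ \sup s_\sigma(r(g^t))\le\gamma\}.\tag{1.2}$$

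**Heuristics.** Gibbs sampling amounts to adding an independent noise to each child and keeping the $K$ highest scores. A child is thus described by three numbers: the position of its parent, its displacement and its noise. These enter independently, so the exponent of the number of children near a given triple is a sum of three concave functions. Selection cuts $\mathbb R^3$ along a plane, and projecting what remains onto the line gives (1.2).

### 1.3 Traveling wave solutions and the phase transition

Now let $\rho=1$. The threshold $\sigma^0$ is finite exactly when $\sup g^0>2\gamma-1$, and then $\sup g^t=\gamma$ for all $t\ge1$. A *traveling wave* with speed $\nu$ is a solution of (1.2) of the form $g^t=G(\cdot-\nu t)$, normalized by $U(G)=0$. With $\gamma/0=\infty$, put
$$k=\lceil1/\beta\rceil-1,\quad \kappa=\sum_{j=1}^k(1-j\beta),\quad \gamma_c=\frac{\kappa}{1+\kappa},\quad \nu=\min\Big(1-\gamma,\frac\gamma\kappa\Big),\quad \chi=\gamma-\kappa\nu .$$
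For $u\in\mathbb R$ and a multiset $A\subset(-\infty,u]$, let $n_A(y)$ be the number of points of $A$ above $y$, assumed finite, and let
$$f_{u,A}(x)=\int_x^u\max\big(1-\beta n_A(y),\,-c_--\beta\big)\,dy .$$
Finally, set $A_*=\{-\chi-j\nu:j\ge0\}$, $f_*=f_{0,A_*}$ and $G=\pi(f_*)$.

**Theorem 1.4** ([5, Theorem 1.4]). *The unique traveling wave is $G$, and its speed is $\nu$.*

*(a) Selection of the luckiest. If $\gamma<\gamma_c$, then $\nu=\gamma/\kappa$, and $r(G)>G(\cdot-\nu)$ on the support of $G(\cdot-\nu)$.*

*(b) Selection of the fittest. If $\gamma\ge\gamma_c$, then $\nu=1-\gamma$, and $r(G)=G(\cdot-\nu)$ on $[\nu-\chi,\nu]$. Moreover, $\chi>0$ if $\gamma>\gamma_c$.*

**Global convergence.** Let $\phi(g,\tilde g)$ be the largest of $\sup|g_+-\tilde g_+|$, $|L(g)-L(\tilde g)|$ and $|U(g)-U(\tilde g)|$.

**Theorem 1.5.** *Suppose that $\gamma\le\gamma_c$ or $1/\beta\notin\{2,3,\dots\}$. For every $g^0\in\mathcal D$ with $\sup g^0>2\gamma-1$, there are $a\in\mathbb R$, $C>0$ and $q\in(0,1)$ such that, for all $t$,*
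$$\phi\big(g^t(\cdot+\nu t+a),G\big)\le Cq^t .$$

This contains [5, Theorem 1.5], where $g^0$ must be close to $G$ and $\gamma\neq\gamma_c$.

### 1.4 Related work

The proof of Theorem 1.3 in [5], the only earlier one we know, starts from a Laplace principle for random measures with discontinuous, $N$-dependent integrands. It combines this with McDiarmid's inequality, once for reproduction and once for sampling. The reproduction step also requires a study of the zeros of an intermediate profile. Counting in boxes of $\mathbb R^3$ removes all of these steps. We do not revisit the conditional extension to non-concave profiles in [5, Theorem 2.10].

Several ideas are borrowed. Exponential clocks and the bracketing of the random threshold come from [5]. Reading the clocks as additive Gumbel noise is classical [9, 6]. Counting children jointly by position and noisy score is the heuristic used in [7] for a related model. Proving upper bounds by a finite cover and lower bounds by one neighborhood is standard in large deviations [4]; see [2] for bounds of this type in another population model.

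In Section 3, the functions $f_{u,A}$, the threshold estimates and the comparison argument are adapted from [5, Section 3]. What we add is the recursion (4.2). It replaces the piecewise affine maps and spectral analysis of [5, Section 4], and it is handled by a standard Doeblin-type argument.

### 1.5 Outline of the paper

Section 2 proves Theorem 1.3 and uses nothing from later sections. Section 3 shows that, for $\rho=1$, profiles become piecewise linear. Section 4 deduces Theorems 1.4 and 1.5.

### 1.6 Some notation

We write $x_+=\max(x,0)$ and $\log_N0=-\infty$, and we read $(a,\infty]$ as $(a,\infty)$. The open $\delta$-neighborhood of an interval $I$ is $I^\delta$. An event holds *whp* if its probability tends to $1$ as $N\to\infty$.

## 2 Dynamics of the log-profile over one generation

Let $\rho\ge1$, fix $t$, and suppose that $(M_N^t)$ has limiting log-profile $g\in\mathcal C$. Applying Definition 1.2 to the whole line gives $\sup g=\gamma$. Our aim is to find the log-profile of $(M_N^{t+1})$.

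### 2.1 Children as points of $\mathbb R^3$

Give each child an independent standard exponential variable $E$. If the child is at $xc_N$, then $EN^{-\beta x}$ is an exponential clock whose rate is the child's weight. By memorylessness, the first $K$ clocks to ring form a weighted sample without replacement. Put $\eta=-\beta^{-1}\log_NE$, so that the clock equals $N^{-\beta(x+\eta)}$. The survivors are then the $K$ children with the largest values of $x+\eta$.

Since $\mathbb P(\eta\le w)=\exp(-N^{-\beta w})$, the noise $\eta$ satisfies the same tail estimates as $\xi=X/c_N$ in (1.1), with $h$ replaced by
$$\ell(w)=-\beta w\quad(w\ge0),\qquad \ell(w)=-\infty\quad(w<0).$$

We identify a child with the point $(z,v,w)$, where $zc_N$ is the location of its parent, $vc_N$ its displacement and $w$ its noise. We call $z+v$ the *position* of this point and $z+v+w$ its *score*. Define
$$H(z,v,w)=1-\gamma+g(z)+h(v)+\ell(w).$$
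This function is concave and tends to $-\infty$ at infinity. Its supremum over points of position $x$ and score at least $\sigma$ is
$$F_\sigma(x)=1-\gamma+\sup_z\big(g(z)+h(x-z)\big)-\beta(\sigma-x)_+ .\tag{2.1}$$
As $\pi(\pi(y)-y')=\pi(y-y')$ for $y'\ge0$, we have $s_\sigma(r(g))=\pi(F_\sigma)$. Also,
$$F_\sigma\le F_{\sigma-\varepsilon}\le F_\sigma+\beta\varepsilon\qquad(\varepsilon>0).\tag{2.2}$$

**Lemma 2.1.** *Let $\Phi(\sigma)=\sup F_\sigma$. There is a unique $\sigma^*$ with $\Phi(\sigma^*)=\gamma$, and $\Phi(\sigma^*+\varepsilon)<\gamma<\Phi(\sigma^*-\varepsilon)$ for all $\varepsilon>0$. The function $F_{\sigma^*}$ is concave, and $\pi(F_{\sigma^*})\in\mathcal C$.*

*Proof.* Since $H$ is concave and the constraints defining $F_\sigma(x)$ are linear, $F_\sigma(x)$ is concave in $(x,\sigma)$. Hence $\Phi$ is concave. It is also finite and non-increasing, and equals $1$ for $\sigma\le L(g)$. The bound
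$$F_\sigma(x)\le1-(x-U(g))_+^\rho-\beta(\sigma-x)_+$$
shows that $\Phi(\sigma)\to-\infty$ as $\sigma\to\infty$, and that $\{F_\sigma\ge0\}$ is bounded. By concavity, $\Phi$ is continuous, and it is strictly decreasing where it is below $1$. The claims follow. ∎

In particular, $\sigma^*$ is the threshold in (1.2).

### 2.2 Counting children

A *box* is a product $B=J_1\times J_2\times J_3$ of intervals $(a,b]$, possibly unbounded, whose endpoints avoid $\{0,L(g),U(g)\}$.

**Lemma 2.2.** *Let $B$ be a box and $\lambda\in\mathbb R$.*

*(a) If $\lambda>\sup_BH$, then whp $B$ contains at most $N^\lambda$ children.*

*(b) If $0<\lambda<\sup_BH$, then whp $B$ contains at least $N^\lambda$ children.*

*Proof.* First,
$$\log_N\mathbb P(\xi\in J_2)\to\sup_{J_2}h,\qquad \log_N\mathbb P(\eta\in J_3)\to\sup_{J_3}\ell .$$
Indeed, if the interval contains $0$, its probability tends to $1$. Otherwise, its probability is the tail at the endpoint nearer to $0$ minus the tail at the farther endpoint. Either the first tail has exponent $-\infty$, or the second has a strictly smaller exponent and is negligible.

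Given the parents, the number $Y$ of children in $B$ is binomial, with $mM_N^t(J_1)$ trials and success probability $\mathbb P(\xi\in J_2)\mathbb P(\eta\in J_3)$. Its conditional mean $\mu$ therefore satisfies
$$\log_N\mu\xrightarrow{\ \mathbb P\ }1-\gamma+\sup_{J_1}g+\sup_{J_2}h+\sup_{J_3}\ell=\sup_BH .$$
By the inequalities of Markov and Chebyshev,
$$\mathbb P(Y>N^\lambda\mid M_N^t)\le\mu N^{-\lambda},\qquad \mathbb P(Y<\mu/2\mid M_N^t)\le4/\mu .$$
In case (a), the first bound tends to $0$ in probability. In case (b), the second does, and $\mu/2\ge N^\lambda$ whp. Bounded convergence removes the conditioning. ∎

For an interval $I$, let $S(I,\sigma)$ count the children with position in $I$ and score at least $\sigma$.

**Lemma 2.3.** *(a) If $\lambda>\sup_{I^\delta}F_\sigma$ for some $\delta>0$, then $S(I,\sigma)\le N^\lambda$ whp.*

*(b) If $I$ is open and $0<\lambda<\sup_IF_\sigma$, then $S(I,\sigma)\ge N^\lambda$ whp.*

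*Proof.* (a) By (2.2), there are $\varepsilon\in(0,\delta)$ and $\lambda'<\lambda$ with $\sup_{I^\delta}F_{\sigma-\varepsilon}<\lambda'$. Since $H\to-\infty$ at infinity, we can partition $\mathbb R^3$ into finitely many boxes, each of which has $\sup H<\lambda'$ or has all sides shorter than $\varepsilon/3$.

Suppose a box of the second kind contains a point with position in $I$ and score at least $\sigma$. Then all its points have position in $I^\delta$ and score at least $\sigma-\varepsilon$, so $\sup H<\lambda'$ on this box too. Thus the children counted by $S(I,\sigma)$ lie in a fixed finite family of boxes, each containing at most $N^{\lambda'}$ children whp.

(b) Choose a point with position in $I$, score at least $\sigma$ and $H>\lambda$. After increasing its third coordinate slightly, its score exceeds $\sigma$ and still $H>\lambda$. All children in a small box around this point are counted by $S(I,\sigma)$, and Lemma 2.2(b) applies to that box. ∎

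### 2.3 Proof of Theorem 1.3

Write $F=F_{\sigma^*}$. By induction and Lemma 2.1, it is enough to show that $(M_N^{t+1})$ has limiting log-profile $\pi(F)$.

Let $\varepsilon>0$. By Lemma 2.1 and Lemma 2.3 with $I=\mathbb R$, whp
$$S(\mathbb R,\sigma^*+\varepsilon)<K<S(\mathbb R,\sigma^*-\varepsilon).$$
The survivors have the $K$ highest scores. So on this event, for every interval $I$,
$$S(I,\sigma^*+\varepsilon)\le M_N^{t+1}(I)\le S(I,\sigma^*-\varepsilon).$$
The hypotheses of Lemma 2.3 are strict inequalities, and $\varepsilon$ is arbitrary. By (2.2), *both parts of Lemma 2.3 therefore hold with $M_N^{t+1}(I)$ and $F$ in place of $S(I,\sigma)$ and $F_\sigma$.*

Let $L\le U$ be the edges of $\pi(F)$. Since $F$ is concave with $\sup F=\gamma>0$, it is positive on $(L,U)$, and it is negative and monotone on each side of $[L,U]$. Take $I=(a,b]$ with $a,b\notin\{L,U\}$.

If $(a,b)$ meets $[L,U]$, then $F$ is positive somewhere in $(a,b)$. As $\pi(F)$ is continuous at the finite endpoints of $I$,
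$$0<\sup_{(a,b)}F=\sup_I\pi(F)=\lim_{\delta\downarrow0}\sup_{I^\delta}F .$$
Part (a) for $I$ and part (b) for $(a,b)$ give $\log_NM_N^{t+1}(I)\to\sup_I\pi(F)$ in probability.

Otherwise, $I$ is at positive distance from $[L,U]$, so $\sup_{I^\delta}F<0$ for small $\delta$. Part (a) with a negative $\lambda$ shows that the integer $M_N^{t+1}(I)$ is zero whp. This agrees with $\sup_I\pi(F)=-\infty$. ∎

**Remark 2.4.** The proof is unchanged for a noise with tail exponent $\ell(w)=-\beta|w|$, since (2.1) still holds. It therefore also establishes (1.2) for the genotype–phenotype model of [7] with Laplace noises and a concave initial profile.

## 3 Piecewise linear log-profiles

From now on $\rho=1$, and $(g^t)$ solves (1.2). Replacing $g^0$ by $g^1$, we may assume that $\sup g^0=\gamma$. We do not assume concavity. Write $\alpha=1-\gamma$ and
$$Tg(x)=\sup_z\big(g(z)+h(x-z)\big),\qquad F^t(x)=\alpha+Tg^t(x)-\beta(\sigma^t-x)_+ .$$
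Then $g^{t+1}=\pi(F^t)$ and $\sup F^t=\gamma$. Set
$$u_t=\sup_z\big(g^t(z)+z\big),\qquad b_t=\min(\sigma^t,u_{t+1}),\qquad f_t=f_{u_t,\{b_0,\dots,b_{t-1}\}} .$$
The goal of this section is the following description of the profiles.

**Proposition 3.1.** *For all large $t$, we have $g^t=\pi(f_t)$ and*
$$u_t=\gamma+\beta\sum_{j=1}^kb_{t-j}+(1-k\beta)\,b_{t-k-1}.\tag{3.1}$$

### 3.1 Thresholds, edges and break points

**Lemma 3.2.** *For $t\ge0$:*

*(i) $\sigma^{t+1}\ge\sigma^t$ and $\beta(\sigma^{t+1}-L(g^{t+1}))\ge\alpha$;*

*(ii) $u_{t+1}=U(g^{t+1})\ge u_t+\min(\alpha,\beta\gamma)$, and*
$$u_{t+1}=u_t+\alpha-\beta(\sigma^t-u_{t+1})_+ .\tag{3.2}$$

*In particular, $(b_t)$ is non-decreasing.*

*Proof.* (i) Let $0<\varepsilon<\alpha$ and choose $x$ with $g^{t+1}(x)>\gamma-\varepsilon$. Since $Tg^t\le\gamma$, we get $\beta(\sigma^t-x)<\alpha+\varepsilon$. Since $F^{t+1}(x)\le\gamma$ and $Tg^{t+1}\ge g^{t+1}$, we get $\beta(\sigma^{t+1}-x)>\alpha-\varepsilon$. Use $x\ge L(g^{t+1})$ and let $\varepsilon\to0$.

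(ii) We have $h(v)\le-v$, with equality for $v\ge0$, and $U(g^t)\le u_t$. Hence
$$Tg^t(x)\le u_t-x,\quad\text{with equality for }x\ge u_t.\tag{3.3}$$
Together with $Tg^t\le\gamma$, this gives
$$F^t(x)\le1-(x-u_t+\gamma)_+-\beta(\sigma^t-x)_+\le1-\min(1,\beta)(\sigma^t-u_t+\gamma).$$
Taking the supremum yields $\sigma^t\le u_t-\gamma+\alpha/\min(1,\beta)$.

Let $e(x)=\alpha+u_t-x-\beta(\sigma^t-x)_+$. The bound on $\sigma^t$ gives $e(u_t+\min(\alpha,\beta\gamma))\ge0$ if $\beta<1$, and $e(u_t+\alpha)=0$ if $\beta\ge1$. So the largest zero $u$ of $e$ is at least $u_t+\min(\alpha,\beta\gamma)$. By (3.3), $u=U(g^{t+1})$ and $g^{t+1}(u)=0$. For $x\le u$,
$$g^{t+1}(x)+x\le e(x)+x\le e(u)+u=u.$$
Thus $u_{t+1}=u$, and $e(u)=0$ is (3.2). ∎

**Lemma 3.3.** *Let $f=f_{u,A}$.*

*(i) The supremum defining $Tf(x)$ is attained in $[x,u]$ if $x\le u$, and at $u$ if $x\ge u$.*

*(ii) Suppose that $u'\ge u$, that $u'=u+\alpha-\beta(\sigma-u')_+$, and that $b=\min(\sigma,u')$ is at least every point of $A$. Then*
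$$\alpha+Tf-\beta(\sigma-\cdot)_+=f_{u',A\cup\{b\}}\quad\text{on }(-\infty,u'].$$

*(iii) If $a_0\ge\dots\ge a_k$ are the $k+1$ largest points of $A$, then*
$$\max f=f(a_k)=u-\beta\sum_{j=0}^{k-1}a_j-(1-k\beta)a_k .$$
*When $a_j=a_0-j\nu'$, this equals $u-a_0+\kappa\nu'$.*

*Proof.* The function $f$ is concave, with slope $\min(\beta n_A-1,c_-+\beta)\ge-1$, and $f(x)=u-x$ for $x\ge u$. The map $z\mapsto f(z)+h(x-z)$ has slope $f'+1$ to the left of $x$ and $f'-c_-$ to the right. It is therefore maximal at the first $z\ge x$ beyond which $f'\le c_-$. This proves (i), and shows that $Tf$ has slope $\min(\beta n_A-1,c_-)$ and equals $u-x$ for $x\ge u$.

In (ii), both sides vanish at $u'$. Both have slope $-1$ on $(b,u')$ and slope $\min(\beta n_A-1,c_-)+\beta$ to the left of $b$.

Since $k\beta<1\le(k+1)\beta$, the slope of $f$ is negative to the right of $a_k$ and non-negative to the left. Integrating gives (iii), where the last claim uses $\beta k(k-1)/2+k(1-k\beta)=\kappa$. ∎

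### 3.2 Proof of Proposition 3.1

Let $J=[u_0,\infty)$. We first show by induction that $g^t\le\pi(f_t)$, with equality on $J$ when $t\ge1$. For $t=0$, this is the definition of $u_0$.

Assume the claim at time $t$. To the right of $u_{t+1}$, both $g^{t+1}$ and $\pi(f_{t+1})$ equal $-\infty$. On $(-\infty,u_{t+1}]$, Lemmas 3.2 and 3.3(ii) give
$$f_{t+1}=\alpha+Tf_t-\beta(\sigma^t-\cdot)_+\ge F^t .\tag{3.4}$$
So $g^{t+1}\le\pi(f_{t+1})$, and equality holds on $[u_t,\infty)$ by (3.3).

It remains to treat $x\in[u_0,u_t)$, in which case $t\ge1$. Let $z\in[x,u_t]$ attain $Tf_t(x)$.

- If $f_t(z)\ge0$, then $g^t(z)=f_t(z)$, and (3.4) is an equality at $x$.
- If $f_t(z)<0$, concavity and $f_t(u_t)=0$ give $f_t<0$ on $(-\infty,z]$. Hence $x\le L(g^t)$, and Lemma 3.2(i) gives $f_{t+1}(x)\le f_t(z)<0$. Both profiles equal $-\infty$ at $x$.

This completes the induction.

Next, $b_t\to\infty$. Otherwise some $y\in J$ would bound all the $b_t$, and $g^t(y)=\pi(u_t-y)$ would tend to infinity. So for large $t$, the maximizer $b_{t-k-1}$ of $f_t$ lies in $J$. Thus $\max f_t=\sup g^t=\gamma$, which is (3.1) by Lemma 3.3(iii).

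Finally, (3.4) now gives $f_{t+1}(x)\le1-\beta(\sigma^t-x)_+$ for $x\le u_{t+1}$. Since $\sigma^t\ge b_t\to\infty$, the function $f_{t+1}$ is negative outside $J$ for large $t$. Then $g^{t+1}=\pi(f_{t+1})$ everywhere. ∎

## 4 Traveling wave solutions

By (3.2) and the definition of $b_t$,
$$u_{t+1}-u_t\le\alpha\quad\text{and}\quad b_t\le u_{t+1},\qquad\text{with equality in at least one.}\tag{4.1}$$
The two alternatives correspond to the two phases.

### 4.1 Proof of Theorem 1.4

*Uniqueness.* Let $g^0$ be a wave with speed $\nu'$. Translation invariance gives $u_t=\nu't$ and $b_t=b_0+\nu't$. Then (3.1) reads $u_t-b_{t-1}=\gamma-\kappa\nu'$, and (4.1) forces $\nu'=\min(\alpha,\gamma/\kappa)=\nu$. By Proposition 3.1, for all large $t$,
$$g^0=g^t(\cdot+\nu t)=\pi\big(f_{0,\{-\chi-j\nu\,:\,0\le j<t\}}\big).$$
At any fixed point, the right side equals $G$ for large $t$.

*Existence.* By Lemma 3.3(iii), $\sup G=\chi+\kappa\nu=\gamma$, and $G\in\mathcal C$. Put
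$$\sigma=\nu-\chi+\frac{\alpha-\nu}{\beta},\qquad \Psi=\alpha+Tf_*-\beta(\sigma-\cdot)_+ .$$
Since $\chi(\alpha-\nu)=0$, Lemma 3.3(ii) applies with $u=0$, $u'=\nu$ and $b=\nu-\chi$. It gives $\Psi=f_*(\cdot-\nu)$ on $(-\infty,\nu]$. By concavity, $\Psi<0$ beyond $\nu$, so $\pi(\Psi)=G(\cdot-\nu)$.

We have $TG\le Tf_*$. Where $\Psi(x)\ge0$, we have $x\ge L(G)$, so $Tf_*(x)$ is attained in $[L(G),0]$ and equals $TG(x)$. Thus $s_\sigma(r(G))=G(\cdot-\nu)$. This function has supremum $\gamma$, so Lemma 2.1 identifies $\sigma$ as the threshold.

If $\gamma<\gamma_c$, then $\nu=\gamma/\kappa<\alpha$ and $\sigma>\nu$, which gives (a). If $\gamma\ge\gamma_c$, then $\nu=\alpha$ and $\sigma=\nu-\chi$, with $\chi=\gamma-\kappa(1-\gamma)$, which gives (b). ∎

### 4.2 Proof of Theorem 1.5

We show that $d_t=b_t-\nu t$ converges geometrically. If $k=0$, then (3.1) reads $u_t=\gamma+b_{t-1}$, and (4.1) shows that $d_t$ is eventually constant.

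Let $k\ge1$ and $\theta=1/\beta-k\in(0,1]$. Substituting (3.1) into (4.1) and solving each inequality for $b_t$ gives, for large $t$,
$$d_t=\min\bigg\{\frac{\alpha-\nu}{\beta}+(1-\theta)d_{t-k}+\theta d_{t-k-1},\ \ \frac{\chi}{1-\beta}+\frac{\beta}{1-\beta}\Big(\sum_{j=1}^{k-1}d_{t-j}+\theta d_{t-k}\Big)\bigg\}.\tag{4.2}$$
Each entry is a non-negative constant plus an average of earlier terms, and at least one of the constants is zero. So for some probability vector $(p_j)$,
$$\min_{1\le j\le k+1}d_{t-j}\le d_t\le\sum_{j=1}^{k+1}p_jd_{t-j}.\tag{4.3}$$
If $\gamma\le\gamma_c$, the second entry gives $p_1>0$. Otherwise $\theta<1$ by hypothesis, and the first entry gives $p_k,p_{k+1}>0$. In both cases, every integer $n\ge k^2$ is a sum of indices $j$ with $p_j>0$.

Fix a large $t$. By (4.3), $D=\sup_{s\ge t}d_s$ is finite, and $\inf_{s\ge t+k+1}d_s$ is attained at some $s_0\in[t+k+1,t+2k+1]$. For $s>s_0$, (4.3) gives $D-d_s\ge p_j(D-d_{s-j})$ for every $j$. Iterating,
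$$D-d_{s_0+n}\ge\varepsilon\,(D-d_{s_0})\qquad(k^2\le n\le k^2+k),$$
where $\varepsilon\in(0,1)$ depends only on $(p_j)$. By (4.3), this bound persists for all $n\ge k^2$. Hence the oscillation of $(d_s)$ over $s\ge t+(k+1)^2$ is at most $1-\varepsilon$ times its oscillation over $s\ge t$. Thus $d_t$ converges geometrically.

By (3.1), there is then an $a\in\mathbb R$ such that, for each $j\ge0$ and at a common geometric rate,
$$u_t-\nu t-a\to0,\qquad b_{t-1-j}-\nu t-a\to-\chi-j\nu .$$
Fix $x_0<L(G)$. Only boundedly many break points affect $f_t(\cdot+\nu t+a)$ on $[x_0,\infty)$, and it depends on them and on $u_t$ in a Lipschitz way. So it converges to $f_*$ uniformly on $[x_0,\infty)$ at a geometric rate. These functions are concave, and $f_*$ crosses zero with nonzero slope at both edges of $G$. The edges therefore converge at the same rate, and Proposition 3.1 completes the proof. ∎
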